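\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\k}{\mathfrak{k}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Verlinde factorization by overlapping cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Meinrenken--Woodward factorization formula
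for Hamiltonian loop group manifolds, singular quotients included.
Overlapping symplectic cuts satisfy an elementary inclusion-exclusion
identity. For a fine cover of the alcove, the surviving terms of this
identity are the terms of the factorization formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Verlinde's formula \cite{V} rests on a factorization rule. When two
boundary circles of a surface are glued, the dimension attached to the
new surface is a sum of dimensions attached to the old one, over all
markings of the two circles by dual weights. In conformal field theory
the rule was established by Tsuchiya--Ueno--Yamada \cite{TUY}.
Meinrenken and Woodward \cite{MW} proved it for the Riemann-Roch numbers
of the quotients of any pre-quantized Hamiltonian loop group manifold $M$
with proper moment map. Later work studies these numbers by quantizing
$M$ itself, through a fixed point formula \cite{AMW,LM}, twisted
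$K$-homology \cite{M2}, or a Dirac operator on a non-compact transversal
\cite{LS}. Those theories yield more and require more. The most direct
earlier proof known to us is that of \cite{MW}.

The problem is to pass from local to global. The quotient $M\qu LG$ maps
to an alcove. Over a small part of the alcove it is a quotient by a
compact group, for which quantization commutes with reduction, but the
group varies from place to place. In \cite{MW} the alcove is subdivided
into polytopes, the quotient is cut along the subdivision, and its
Riemann-Roch number is recovered from the pieces of all codimensions by a
gluing formula. This formula is a theorem in its own right. Even for a
single cut, its proof in \cite{M1} is a computation with the index
formula for orbifolds and equivariant characteristic classes.

Our observation is that no such computation is needed if the pieces
\emph{overlap}. Suppose that a space $W$ maps to the interval $[0,m]$,
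and let $0<a<b<m$. Its cuts over subintervals satisfy
$$ \RR(W)+\RR(W_{[a,b]})=\RR(W_{[0,b]})+\RR(W_{[a,m]}), $$
because whatever cutting creates at $a$ or at $b$ occurs once on each
side. Proposition \ref{InclExcl} extends this to any finite cover, using
only the invariance of the Fredholm index under compact perturbations.

A cover is also much easier to choose than a subdivision. We take one so
fine that each weight $\mu$ of the alcove lies in a single member, which
contains no other weight. That member contributes the $\mu$-th term of
the factorization formula. All other members, and all multiple
intersections, contribute zero. Thus the gluing formula disappears from
the argument, together with the subdivision, its lower-dimensional
pieces, and the count of weights by Euler's identity. Regular and
singular quotients are treated at once. The only deep theorem we quote
is ``quantization commutes with reduction'' for compact groups
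\cite{M1,MS}, which is also the starting point of \cite{MW}.

Several ingredients are borrowed. Sections \ref{LoopSec} and
\ref{QuantSec} and the appendix contain nothing new. Cross-sections for
loop groups, their circle actions, and the use of an extra puncture for
singular quotients come from \cite{MW}, following Guillemin--Sternberg
\cite{GS} for compact groups; we include proofs of what we need. Cutting
is due to Lerman \cite{L}, and its non-abelian form to Woodward \cite{W}
and Meinrenken \cite{M1}, who also cuts down to a small neighborhood of a
weight. Proposition \ref{InclExcl} is a version for several open sets of
the relative index theorem of Gromov--Lawson \cite{GL}, and its proof
adds Koszul signs to a device of Bunke \cite{B}. The view of the weights
as Bohr-Sommerfeld points at which the index is concentrated is that of
Jeffrey--Weitsman \cite{JW} and Fujita--Furuta--Yoshida \cite{FFY}.

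\section{Statement of results}

\subsection{Loop group spaces and their reductions}

Let $G$ be a compact, connected, simply connected Lie group, with maximal
torus $T$, integral lattice $\Lambda\subset\t$, weight lattice
$\Lambda^*$ and fundamental alcove $\Alc$. The basic inner product
identifies $\g^*$ with $\g$. Fix a level $m\in\Z\setminus\{0\}$ and a
number $s>\frac12$. Let $LG$ be the group of maps $\R/\Z\to G$ of Sobolev
class $s$, and $L\g^*$ the space of $\g$-valued one-forms of class $s-1$,
with the action
$$ g\cdot\xi=\Ad_g\xi-m\,dg\,g^{-1}. $$
Each orbit meets
$$ A:=m\Alc\subset\t\subset L\g^* $$
exactly once. Under the identification $A\cong G/\Ad G$, the projection
$q:L\g^*\to A$ sends $\xi$ to the conjugacy class of the holonomy of
$\xi/m$. We write $K_\xi\subset LG$ for the stabilizer of $\xi$, and
$\widehat K_\xi$ for its preimage in the basic central extension
$\widehat{LG}$. The extension splits canonically over the constant loops.

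By an {\bf $LG^b$-space} we mean a weakly symplectic Banach manifold with
a Hamiltonian $LG^b$-action at level $m$, a proper moment map, and an
$\widehat{LG}{}^b$-equivariant pre-quantum line bundle. We usually omit
line bundles from the notation. All identifications of spaces include
the line bundles and their connections.

Let $M$ be an $LG^2$-space with moment map $(\Phi_1,\Phi_2)$. It is
convenient to let the second factor act through the reflection $r$ of the
circle, and to put $\Phi_+=\Phi_1$ and $\Phi_-=r^*\Phi_2$. The second
factor then has moment map $-\Phi_-$ and level $-m$. The anti-diagonal
action of $LG$ becomes the diagonal action, and it lifts to the line
bundle since the levels cancel. For $\mu\in A$ let $*\mu=q(-\mu)$. The
quotients to be compared are
$$ M\qu LG=\{\Phi_+=\Phi_-\}/LG,\qquad
   M_{\mu,*\mu}=\{\Phi_+=\Phi_-=\mu\}/(K_\mu\times K_\mu). $$

\subsection{Factorization}

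These quotients are compact, and may be singular. Their Riemann-Roch
numbers are defined in Section \ref{DefSec}. We prove the main theorem of
\cite{MW}.

\begin{theorem}[Meinrenken--Woodward]\label{Main}
For every $LG^2$-space $M$, with pre-quantum line bundle $L$,
$$ \RR(M\qu LG,L\qu LG)=\sum_{\mu\in m\Alc\cap\Lambda^*}
   \RR(M_{\mu,*\mu},L_{\mu,*\mu}). $$
\end{theorem}

When $M$ is the moduli space of flat connections on a surface with two
boundary circles, this is Verlinde's rule for gluing the two circles.

\section{Hamiltonian loop group actions}\label{LoopSec}

Let $M$ be an $LG$-space with moment map $\Phi$, and put
$\phi=q\circ\Phi:M\to A$. The lemmas of this section apply to
$LG^b$-spaces on replacing $G$ by $G^b$. Reflecting one of the circles
changes only signs.

\subsection{Cross-sections}

A {\bf wall} is a hyperplane in $\t$ spanned by a facet of $A$. We use
the following standard Lie theory (see \cite[Chapters 4 and 5]{PS}). For
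$\xi\in A$, the group $K_\xi$ is isomorphic to the centralizer of
$\exp(\xi/m)$ in $G$. It is compact and connected, with maximal torus
$T$, and its simple roots are inward normals to the walls through $\xi$.
If every wall through $\eta\in A$ contains $\xi$, then
$K_\eta\subset K_\xi$. The Lie algebra $\k_\xi$ is the kernel of the
skew-adjoint elliptic operator
$\delta_\xi=m\,d+[\xi,\cdot\,]:L\g\to L\g^*$. We also regard it as a
subspace of $L\g^*$.

Call an open ball $U\subset\xi+\k_\xi$ with center $\xi$ a {\bf slice at
$\xi$} if it meets only those walls that contain $\xi$. Then $U\cap A$ is
the part of $U$ in a Weyl chamber of $K_\xi$ based at $\xi$. Hence
$U=K_\xi\cdot(U\cap A)$, and
\begin{equation}\label{Slice}
 g\in LG,\quad gU\cap U\neq\emptyset\quad\Longrightarrow\quad g\in K_\xi.
\end{equation}

\begin{lemma}\label{CrossSection}
The {\bf cross-section} $Y=\Phi^{-1}(U)$ is a finite-dimensional
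symplectic submanifold, and $LG\times_{K_\xi}Y\to\phi^{-1}(U\cap A)$ is a
diffeomorphism. The group $\widehat K_\xi$ acts on $Y$ and its line
bundle, with moment map $(\Phi,m)$.
\end{lemma}

\begin{proof}
For $\eta\in U$, the operator $\delta_\eta$ preserves $\k_\xi$, and its
kernel lies in $\k_\xi$ by \eqref{Slice}. It therefore maps
$\k_\xi^\perp\subset L\g$ isomorphically onto
$\k_\xi^\perp\subset L\g^*$. By equivariance $\Phi$ is transverse to $U$,
so $Y$ is a submanifold, and
$$ T_yM=T_yY\oplus\k_\xi^\perp\cdot y\qquad(y\in Y). $$
With \eqref{Slice}, this gives the diffeomorphism. Since
$d\Phi(T_yY)\subset\k_\xi$, the moment map condition makes the two
summands symplectically orthogonal. Thus $Y$ is symplectic. Finally, $Y$
is locally compact because $\Phi$ is proper, so its dimension is finite.
\end{proof}

Properness entered only in the last sentence, so we may also take
cross-sections in some of the factors of $LG^b$. Suppose that an
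$LG^b$-space $N$ has two factors labelled $\pm$ as above. By
\eqref{Slice}, the part of $N\qu LG$ over $U\cap A$ is
\begin{equation}\label{LocalQuotient}
 \{\Phi_+\in U,\ \Phi_-\in U\}\qu K_\xi ,
\end{equation}
a reduction by a compact group. If the diagonal action is free, it
follows that $N\qu LG$ is an $LG^{b-2}$-space. Its moment map is proper
because $A$ is compact.

\subsection{Local circle actions}

For $v\in\t$, let $A_v$ be the complement in $A$ of the walls that are
not parallel to $v$.

\begin{lemma}\label{Circle}
Let $\ell=\la\,\cdot\,,v\ra+c$ with $v\in\Lambda$ and $c\in\Z$. On
$\phi^{-1}(A_v)$, the function $\ell\circ\phi$ is smooth and is the
moment map of a circle action with a pre-quantum lift. This action
commutes with $\widehat{LG}$ and preserves $\Phi$. Any two such actions
commute where both are defined.
\end{lemma}

\begin{proof}
Let $Y$ be a cross-section at $\xi\in A_v$. The roots of $K_\xi$ vanish
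on $v$, so $\exp(tv)$ is central in $\widehat K_\xi$, and
$\la\phi,v\ra=\la\Phi,v\ra$ on $Y$. Let $t\in\R/\Z$ act on
$LG\times_{K_\xi}Y$ by $gy\mapsto g\exp(tv)y$. Lift this to the line
bundle by the same formula, multiplied by the character of weight $c$.
The moment map condition holds on $T_yY$, and both of its sides vanish on
$\k_\xi^\perp\cdot y$. A circle action and its pre-quantum lift are
determined by the moment map, so the definitions for different $\xi$
agree. The remaining claims are clear from the formula.
\end{proof}

In particular, these circle actions restrict to cross-sections and
descend to reductions by free actions.

\section{Quantization}\label{QuantSec}

\subsection{Quotients by compact groups}

Let $K$ be a compact connected Lie group and $W$ a compact pre-quantized
Hamiltonian $K$-orbifold. An invariant compatible almost complex
structure determines an operator
$$ D=\bar\partial+\bar\partial^*:\ \Omega^{0,\mathrm{even}}(W,L)\to
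   \Omega^{0,\mathrm{odd}}(W,L). $$
Its index $\RR(W)$ is a virtual representation of $K$, independent of the
choice. If $W\qu K$ is singular, $\RR(W\qu K)$ means the Riemann-Roch
number of Kirwan's partial desingularization \cite[Definition 2.3 and
Theorem 2.4]{MS}. This number depends only on an arbitrarily small
invariant neighborhood of the zero level. It is therefore defined
whenever the zero level is compact.

\begin{theorem}[{\cite{M1}, \cite[Theorem 2.9 and Corollary 2.11]{MS}}]
\label{QR}
Let $K,H$ be compact connected Lie groups and $W$ a compact pre-quantized
Hamiltonian $K\times H$-orbifold.
\begin{enumerate}
\item[(a)] $\RR(W)^K=\RR(W\qu K)$ as virtual representations of $H$.
\item[(b)] The highest weight of any irreducible representation occurring
in $\RR(W)$ lies in the image of the moment map.
\end{enumerate}
\end{theorem}

\subsection{Quotients by loop groups}\label{DefSec}

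The numbers in Theorem \ref{Main} are defined by presenting each quotient
as a reduction in finite dimensions.

Let $\mu\in A\cap\Lambda^*$. The weight $(\mu,m)$ is fixed by
$\widehat K_\mu$, so it defines a one-dimensional representation $\C_\mu$
of this group. Let $U$ be a slice at $\mu$ and
$Z=\{\Phi_\pm\in U\}\subset M$. Tensoring the line bundle of $Z$ with
$\C_\mu^*\boxtimes\C_\mu$ makes it $K_\mu\times K_\mu$-equivariant, with
moment map $(\Phi_+-\mu,\mu-\Phi_-)$. With this understood,
\begin{equation}\label{DefRight}
 \RR(M_{\mu,*\mu}):=\RR\big(Z\qu(K_\mu\times K_\mu)\big).
\end{equation}

For $M\qu LG$, the definition of \cite[Section 4.3]{MW} adds a puncture.
Let $P$ be the moduli space of flat connections on the three-holed
sphere, an $LG^3$-space at level $m$. Put
$$ N=(M\times P)\qu LG, $$
where the second factor of $M$ is paired with the first factor of $P$.
Label the three remaining factors as follows: $0$ is the third factor of
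$P$, $+$ is the first factor of $M$, and $-$ is the second factor of $P$,
reflected. The definition relies on two properties of $N$, which are
checked in Appendix \ref{Pants}.

\begin{lemma}\label{Puncture}
\begin{enumerate}
\item[(a)] $N$ is an $LG^3$-space. The factor $0$ acts freely on it, and
so does the diagonal of the factors $\pm$.
\item[(b)] The reduction $\Phi_0^{-1}(0)/G$ is isomorphic to $M$.
\end{enumerate}
\end{lemma}

Fix a slice $U_0\subset\g$ at $0$, and let
$$ X=\{\Phi_0\in U_0\}\subset N\qu LG $$
be the cross-section. It is a finite-dimensional pre-quantized
Hamiltonian $G$-manifold with $X\qu G=M\qu LG$. One defines
\begin{equation}\label{DefLeft}
 \RR(M\qu LG):=\RR(X\qu G).
\end{equation}
Defining $\RR(M_{\mu,*\mu})$ by a puncture as well gives the same number
as \eqref{DefRight}; see Remark \ref{Consistent}.

\section{Overlapping cuts}\label{CutSec}

In this section $W$ is a finite-dimensional manifold obtained from an
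$LG$-space by passing to cross-sections and to reductions by free
actions. It inherits the map $\phi:W\to A$, the circle actions of Lemma
\ref{Circle}, and a commuting action of a compact connected group $K$.

\subsection{Symplectic cutting}

A {\bf polyhedron} $Q\subset\t$ will always come with a finite list of
defining inequalities $\ell_a=\la\,\cdot\,,v_a\ra+c_a\ge0$, where
$0\ne v_a\in\Lambda$. The list of an intersection is obtained by joining
the lists.

\begin{definition}
The polyhedron $Q$ is {\bf integral} if all $c_a\in\Z$. It is {\bf
admissible} if $Q\cap A\cap\{\ell_a=0\}\subset A_{v_a}$ for all $a$. An
admissible $Q$ is {\bf regular for $W$} if $\phi^{-1}(Q)$ is compact and,
at each of its points, those functions $\ell_a\circ\phi$ that vanish have
linearly independent differentials.
\end{definition}

The $v_a$ need not be primitive, so rational constants $c_a$ can be made
integral by rescaling the inequalities.

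Let $Q$ be integral and regular for $W$. Lerman's cut $W_Q$ is
constructed as follows. Suppose that $\ell_1,\dots,\ell_k$ are the
functions vanishing at $\xi\in Q\cap A$. Let $O\subset W$ be the preimage
of a neighborhood of $\xi$ in $A_{v_1}\cap\dots\cap A_{v_k}$ on which the
other $\ell_a$ are positive. Form the reduction
\begin{equation}\label{Chart}
 (O\times\C^k)\qu(S^1)^k=\big\{(w,z):\ \ell_a(\phi(w))=\pi|z_a|^2,\
 a=1,\dots,k\big\}\big/(S^1)^k .
\end{equation}
By regularity this is a reduction at a regular value, hence a
pre-quantized orbifold. Where $\ell_a>0$, the $a$-th circle can be used
to make $z_a$ real and positive, which eliminates the $a$-th factor $\C$.
This respects symplectic forms and line bundles, since the standard
connection form on $\C$ vanishes along the real axis. The spaces
\eqref{Chart} therefore glue to a compact pre-quantized Hamiltonian
$K$-orbifold $W_Q$, with a map $\phi:W_Q\to Q\cap A$. The construction
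has two immediate properties.

\begin{enumerate}
\item[(C1)] Over the set where $\ell_a>0$, removing $\ell_a$ from the
list does not change the cut. The resulting identifications do not depend
on the order in which inequalities are removed.
\item[(C2)] Suppose that a closed subgroup $H\subset K$ acts freely on
$W$, and that $Q$ is also regular for $W\qu H$. Then
$W_Q\qu H=(W\qu H)_Q$. Indeed, both sides are locally the reduction of
$O\times\C^k$ by $H\times(S^1)^k$, at a regular value.
\end{enumerate}

\begin{lemma}\label{Box}
Every $\xi\in A$ lies in the interior of arbitrarily small compact
admissible polyhedra.
\end{lemma}

\begin{proof}
Write the sum of the positive roots of $K_\xi$ as
$\beta_1+\dots+\beta_k$, where the $\beta_i$ are positive multiples of
the simple roots. Extend these vectors to a basis $(\beta_j)$ of $\t$ by
adding a rational orthogonal basis of their orthogonal complement. Then
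$\la\beta_i,\beta_j\ra\le0$ for $i\neq j$, and
$\la\beta_i,\sum_j\beta_j\ra>0$ for all $i$. For small $\epsilon$, the box
$$ \Big\{\xi+\sum_jt_j\beta_j:\ |t_j|\le\epsilon\Big\} $$
meets only the walls $\xi+\beta_j^\perp$ with $j\le k$. The normal to the
facets $t_i=\pm\epsilon$ is rational and is parallel to $\beta_j^\perp$
for $j\neq i$. These facets miss $\xi+\beta_i^\perp$, because on them
$\pm\la\beta_i,\sum_jt_j\beta_j\ra\ge\epsilon\la\beta_i,\sum_j\beta_j\ra>0$.
\end{proof}

\subsection{Inclusion-exclusion}

Given polyhedra $Q_1,\dots,Q_n$ and a set $I\subset\{1,\dots,n\}$, write
$Q_I=\bigcap_{i\in I}Q_i$, with $Q_\emptyset=\t$.

\begin{proposition}\label{InclExcl}
Let $B,Q_1,\dots,Q_n$ be integral admissible polyhedra. Suppose that the
interiors of the $Q_j$ cover $A$, and that every $B\cap Q_I$ is regular
for $W$. Then, as virtual representations of $K$,
$$ \sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}\,\RR(W_{B\cap Q_I})=0. $$
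\end{proposition}

\begin{proof}
Let $\mathcal W=\mathcal W_0\sqcup\mathcal W_1$ be the disjoint union of
the cuts $W_{B\cap Q_I}$, sorted by the parity of $|I|$. By (C1), the
part of $\mathcal W$ over $\inter Q_j$ has an involution $\theta_j$ which
adds $j$ to $I$ or removes it. It preserves $\phi$, the symplectic form,
the line bundle and the $K$-action. Any two of these involutions commute
where both are defined.

A smooth class function on $G$ defines a function on $A$ whose pull-back
to $\mathcal W$ is smooth, since holonomy is a smooth map. Choose such
functions $\rho_j$ and $\chi_j$, supported in $\inter Q_j$, with
$\sum\rho_j^2=1$, $0\le\chi_j\le1$, and $\chi_j=1$ near the support of
$\rho_j$. Their pull-backs are invariant under $K$ and all the
$\theta_i$.

Take a $K$-invariant Riemannian metric $h$ on $\mathcal W$. For
$j=1,\dots,n$ in turn, replace $h$ by $h+\frac12\chi_j(\theta_j^*h-h)$.
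Step $j$ makes $h$ invariant under $\theta_j$ where $\chi_j=1$. The later
steps preserve this property, because the involutions commute. Let $D$ be
the operator on $\mathcal W$ defined by the compatible almost complex
structure that polar decomposition associates to $h$. Then $D$ commutes
with $\theta_j^*$ near the support of $\rho_j$.

Let $\epsilon_j$ be the function on $\mathcal W$ equal to
$(-1)^{\#\{i\in I:\,i<j\}}$ on $W_{B\cap Q_I}$. The involution $\theta_i$
reverses the sign of $\epsilon_j$ if $i<j$, and preserves it otherwise.
Hence the operators $\gamma_j=\epsilon_j\theta_j^*$ on $L$-valued forms
satisfy $\gamma_j^2=1$ and $\gamma_i\gamma_j=-\gamma_j\gamma_i$ for
$i\ne j$, where they are defined. The operator
$$ \Theta=\sum_j\rho_j\gamma_j $$
is defined on all of $\Omega^{0,\bullet}(\mathcal W,L)$. It preserves
degrees, commutes with $K$, exchanges forms on $\mathcal W_0$ with forms
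on $\mathcal W_1$, and is bounded on $L^2$ and on the Sobolev space
$H^1$. Moreover
$$ \Theta^2=\sum_j\rho_j^2=1,\qquad
   [D,\Theta]=\sum_j[D,\rho_j]\,\gamma_j . $$
Each $[D,\rho_j]$ has order zero, so $[D,\Theta]:H^1\to L^2$ is compact
by Rellich's lemma. Thus $\Theta$ conjugates $D|_{\mathcal W_0}$ to a
compact equivariant perturbation of $D|_{\mathcal W_1}$, and
$\RR(\mathcal W_0)=\RR(\mathcal W_1)$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

Let $N$, $U_0$ and $X$ be as in Section \ref{DefSec}.

\subsection{Choice of the cover}

For each $\xi\in A$ choose a slice containing no point of $\Lambda^*$
other than possibly $\xi$. By Lemma \ref{Box} and the compactness of $A$,
there are distinct points $\xi_1,\dots,\xi_n\in A$, with such slices
$U_1,\dots,U_n$, and compact admissible polyhedra $B,Q_j,Q_j'$ satisfying
\begin{equation}\label{Cover}
\begin{gathered}
 0\in\inter B,\qquad B\subset U_0,\qquad A\subset\bigcup_j\inter Q_j,\\
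 \xi_j\in\inter Q_j,\qquad Q_j\subset\inter Q_j',\qquad Q_j'\subset U_j.
\end{gathered}
\end{equation}
It follows that \emph{each $\mu\in A\cap\Lambda^*$ lies in exactly one
$Q_j$, and equals $\xi_j$ for that $j$}. The polyhedra $B$ and $Q'_j$
serve only to make the spaces below compact.

Put $K_j=K_{\xi_j}$, and consider the cross-sections
$$ Y_j=\{\Phi_0\in U_0,\ \Phi_\pm\in U_j\}\subset N,\qquad
   Z_j=\{\Phi_\pm\in U_j\}\subset M. $$
By Lemma \ref{Puncture} and \eqref{LocalQuotient}, the group $G$ and the
diagonal $K_j$ each act freely on $Y_j$, with
\begin{equation}\label{TwoQuotients}
 Y_j\qu G=Z_j,\qquad Y_j\qu K_j=\phi_+^{-1}(U_j\cap A)\subset X.
\end{equation}
We apply Section \ref{CutSec} to the group $G^3$ and the map
$\phi=(\phi_0,\phi_+,\phi_-):N\to A^3$. Note that $\phi_+=\phi_-$ on $X$,
and $\phi_0=0$ on $Z_j$.

After a small parallel displacement of the facets, we may assume that all
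our polyhedra are integral and that, for every $I$,
\begin{enumerate}
\item[(i)] $B\times Q_I\times\t$ is regular for $X$;
\item[(ii)] $B\times Q_I\times Q'_j$ is regular for $Y_j$ and for $Z_j$
whenever $j\in I$.
\end{enumerate}
Indeed, let $c=(c_a)$ be the vector of all the constant terms.
Admissibility and \eqref{Cover} persist under small changes of $c$, and
the preimages in (i) and (ii) are compact because the moment maps are
proper. On each of the manifolds $X,Y_j,Z_j$, and for each set $S$ of
inequalities, the map $(\la\phi,v_a\ra)_{a\in S}$ is smooth on the open
set provided by Lemma \ref{Circle}. By Sard's theorem, for almost every
$c$ each of these finitely many maps has $(-c_a)_{a\in S}$ as a regular
value. This gives (i) and (ii). By compactness these conditions are open
in $c$, so we may take $c$ rational and clear denominators.

\subsection{Decomposition of the Riemann-Roch number}

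Let $X_I$ be the cut of $X$ by $B\times Q_I\times\t$. Since
$0\in\inter B$, the spaces $X_\emptyset$ and $X$ agree near the zero
level for $G$. By \eqref{DefLeft}, Theorem \ref{QR}(a) and Proposition
\ref{InclExcl},
\begin{equation}\label{Sum}
 \RR(M\qu LG)=\RR(X_\emptyset)^G
 =\sum_{I\neq\emptyset}(-1)^{|I|-1}\,\RR(X_I)^G .
\end{equation}

\subsection{Evaluation of the terms}

Fix $I\ne\emptyset$ and choose $j\in I$. Let $\overline Y$ and
$\overline Z$ be the cuts of $Y_j$ and $Z_j$ by $B\times Q_I\times Q_j'$.
By \eqref{TwoQuotients} and (C2),
$$ \overline Y\qu G=\overline Z,\qquad \overline Y\qu K_j=X_I. $$
For the second equality we also used (C1): on $X$, the condition
$\phi_+\in Q_I$ already implies $\phi_-\in\inter Q_j'$. Theorem
\ref{QR}(a) now gives
$$ \RR(X_I)^G=\RR(\overline Y)^{G\times K_j}=\RR(\overline Z)^{K_j}. $$

The group $\widehat K_j\times\widehat K_j$ acts on $\overline Z$. Write
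$V_\lambda$ for the irreducible representation of $\widehat K_j$ with
highest weight $(\lambda,m)$. By Theorem \ref{QR}(b), $\RR(\overline Z)$
involves only representations $V_\lambda\boxtimes V_{\lambda'}^*$ with
$$ \lambda\in Q_I\cap A\cap\Lambda^*,\qquad
   \lambda'\in Q_j'\cap A\cap\Lambda^*. $$
By the choice of the cover there are no such pairs unless $I=\{j\}$ and
$\xi_j$ is a weight. All other terms of \eqref{Sum} therefore vanish.

Suppose then that $I=\{j\}$ and $\xi_j=\mu\in\Lambda^*$. The only pair is
$\lambda=\lambda'=\mu$. Hence $\RR(\overline Z)$ is a multiple of the
one-dimensional representation $\C_\mu\boxtimes\C_\mu^*$, on which the
diagonal $K_j=K_\mu$ acts trivially. Consequently
$$ \RR(\overline Z)^{K_j}
 =\big(\RR(\overline Z)\otimes(\C_\mu^*\boxtimes\C_\mu)\big)^{K_\mu\times K_\mu}
 =\RR(M_{\mu,*\mu}). $$
The last equality follows from Theorem \ref{QR}(a) and \eqref{DefRight},
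since $\overline Z$ agrees with $Z_j$ near $\{\Phi_+=\Phi_-=\mu\}$. Each
$\mu\in A\cap\Lambda^*$ arises in this way exactly once, so \eqref{Sum}
is the formula of Theorem \ref{Main}. \qed

\begin{remark}\label{Consistent}
One can also write $M_{\mu,*\mu}=(M\times\mathcal O)\qu LG^2$, where
$\mathcal O$ is the coadjoint $LG^2$-orbit through $(*\mu,\mu)$, and
define its Riemann-Roch number by adding a puncture, as in \cite{MW}. To
compare the two definitions, apply the theorem just proved to
$M\times\mathcal O$, with $G^2$ in place of $G$. Only one weight can
contribute, and there the cross-section of $\mathcal O$ is a point with
fiber $\C_\mu^*\boxtimes\C_\mu$. The result is exactly \eqref{DefRight}.
Theorem \ref{Main} therefore holds with either definition.
\end{remark}

\appendix

\section{The three-holed sphere}\label{Pants}

We check the properties of $P$ that enter the definition \eqref{DefLeft}.
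Let $\Sigma$ be a compact connected oriented surface with $b\ge1$
boundary circles. Its moduli space consists of the flat connections
modulo the gauge transformations that are trivial on $\partial\Sigma$.
This is a Banach manifold with symplectic form $m\int_\Sigma a\wedge a'$
\cite{D}, pre-quantized by the Chern--Simons line bundle \cite{RSW}. The
moment map for $LG^b$ is $m$ times restriction to the boundary. It is
proper, because the boundary values and finitely many parallel transports
embed the moduli space as a closed subset of $(L\g^*)^b\times G^k$ for
some $k$.

\begin{proof}[Proof of Lemma \ref{Puncture}]
(a) A gauge transformation that fixes a connection is covariantly
constant. If it is trivial on one boundary circle, it is trivial
everywhere. Hence the product of any two factors of $LG^3$ acts freely on
$P$. Freeness of the first factor shows, by \eqref{LocalQuotient}, that
$N$ is an $LG^3$-space. The first and third factors together give
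freeness of the factor $0$ on $N$. The first and second give freeness of
the diagonal action.

(b) A flat connection with third boundary value zero can be gauged to
vanish near that circle, and then extended by zero over a disk. This
identifies the reduction of $P$ at $0$ with the moduli space $P'$ of the
annulus, so $\Phi_0^{-1}(0)/G=(M\times P')\qu LG$.

Let $\Delta:L\g^*\to P'$ send $\xi$ to the pull-back of the connection
$\xi/m$ from the circle to the annulus. (Define this for smooth $\xi$ and
extend by equivariance.) Passing to radial gauge shows that
$(g,\xi)\mapsto g\cdot\Delta(\xi)$, with $g$ acting at the first boundary
circle, is a diffeomorphism $LG\times L\g^*\to P'$. Therefore
$x\mapsto[x,\Delta(\Phi_-(x))]$ is an equivariant diffeomorphism
$M\to(M\times P')\qu LG$ preserving the moment maps.

The wedge product of two one-forms pulled back from a circle is zero, so
$\Delta$ is isotropic. The pull-back of the line bundle by $\Delta$ is
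thus a flat bundle on a vector space, hence trivial. It follows that the
diffeomorphism preserves the symplectic forms and the line bundles with
connection. It also preserves the lifted actions, since these are
determined by the connections and the moment maps.
\end{proof}

\end{document}
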